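\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\bT}{\mathbb T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ls}{\C(\!(s)\!)}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{Rank three instantons and an arc of meridional holonomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a non-trivial knot in $S^3$, and let $\theta\in[2\pi/3,\pi]$ be such that neither $e^{i\theta}$ nor $e^{2i\theta}$ is a root of its Alexander polynomial. We prove that the knot group has a non-abelian $SU(3)$ representation in which the meridian has eigenvalues $1,e^{i\theta},e^{-i\theta}$. The endpoints of this interval are theorems of Daemi--Iida--Scaduto and of Kronheimer--Mrowka. It follows that every cyclic branched cover of $K$ has a non-trivial $SU(3)$ representation. The proof writes the dimension of $U(3)$ instanton knot homology as a product of two factors, shows that a factor stays constant along a curve of local coefficient systems, and trades an end of this curve for a change of holonomy.
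\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We use singular instantons of rank three to produce representations of knot groups with prescribed meridional holonomy. The topological results are stated first, followed by a description of the gauge theory behind them.

\subsection*{$SU(3)$ representations of knot groups}

Write $\mu$ for a meridian of a knot $K\subset S^3$ and $\Delta_K$ for its Alexander polynomial.

\begin{question}\label{q}
For which $A\in SU(3)$ does every non-trivial knot $K$ admit a homomorphism $\phi:\pi_1(S^3\setminus K)\to SU(3)$ with non-abelian image and $\phi(\mu)=A$?
\end{question}

Put $A_\theta=\diag(1,e^{i\theta},e^{-i\theta})$. Kronheimer and Mrowka showed that every non-trivial knot has an irreducible $SU(2)$ representation with traceless meridian \cite{KMsut}. This settles every $A$ with two opposite eigenvalues, and in particular $A_\pi$. Daemi, Iida and Scaduto settled $A_{2\pi/3}$ \cite{DIS}, building on work of Daemi and Xie \cite{DX}. Other classes can be reached for knots with a non-zero Levine--Tristram signature \cite{Her,HK}, but that method gives nothing when, for example, $\Delta_K=1$. Our main result joins the two general theorems by an arc.

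\begin{theorem}\label{main}
Let $K\subset S^3$ be a non-trivial knot. Let $\theta\in[2\pi/3,\pi]$ satisfy $\Delta_K(e^{i\theta})\Delta_K(e^{2i\theta})\neq0$. Then there is a homomorphism $\phi:\pi_1(S^3\setminus K)\to SU(3)$ with non-abelian image such that
\[
\phi(\mu)=\begin{bmatrix}1&0&0\\0&e^{i\theta}&0\\0&0&e^{-i\theta}\end{bmatrix}.
\]
\end{theorem}

The condition on $\Delta_K$ excludes finitely many $\theta$. It excludes none if $\Delta_K$ has no roots on the unit circle. Since $\Delta_K(1)=\pm1$, it holds for every knot when $e^{i\theta}$ has prime power order. So the angles that work for all non-trivial knots are dense in $[2\pi/3,\pi]$ and include both endpoints. We record two consequences.

\begin{cor}\label{cover}
If $K\subset S^3$ is non-trivial and $n\geq2$, then the fundamental group of the $n$-fold cyclic branched cover of $K$ has a non-trivial homomorphism to $SU(3)$.
\end{cor}

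\begin{cor}\label{allN}
If $K\subset S^3$ is non-trivial and $N\geq3$ is odd, then the knot group has a non-abelian $SU(N)$ representation in which the eigenvalues of $\mu$ are the $N$ distinct $N^{\rm th}$ roots of unity. It can be taken to be the sum of an $SU(3)$ representation and $N-3$ characters.
\end{cor}

The existence of such $SU(N)$ representations was asked about in \cite{DX}, where the case of even $N$ is deduced from \cite{KMsut}. Corollary \ref{allN} shows that for knots in $S^3$ no gauge theory of rank above three is needed.

Theorem \ref{main} does not answer Question \ref{q} completely. We expect, but do not prove, that it suffices for $0$ to lie in the convex hull of the eigenvalues of $A$, up to exceptions coming from roots of $\Delta_K$. Also, the theorems of \cite{KMsut,DIS} hold in every integer homology sphere, while our proof uses diagrams and is confined to $S^3$.

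\subsection*{Parallel strands and $U(3)$ knot homology}

The known theorems concern the special conjugacy classes for which singular instanton homology is monotone. We leave these classes indirectly. Tie two parallel strands in $K$, and give each a reflection as its holonomy. Pass them, together with two more strands, through a non-separating sphere which carries a single flat connection. The holonomy around the pair is then forced to be $A_\theta$, up to a scalar, where $\theta$ is controlled by the weight of the fourth strand.

For $\theta=2\pi/3$ this theory is monotone, and has a four-parameter family of local coefficient systems. At one of these, its dimension is that of the group $KHI^3(K)$ of \cite{DX,DIS}. At the same point the two strands can be pulled through each other, so the dimension is a product of two factors, one for each strand. We show that each factor is constant along an algebraic curve of coefficient systems.

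Separating components by giving them different parameters is an idea of Batson and Seed in Khovanov homology \cite{BS}. Local coefficients and crossing changes in instanton homology come from \cite{KMknot}. Punctured spheres were studied in rank two by Street \cite{St} and by Kronheimer and Mrowka \cite{KMrel}, and reflection holonomy in rank three in \cite{Xie,KMweb}.

\subsection*{Changing the holonomy}

An end of our curve is a coefficient system over the field $\Ls$. For a suitable end, this field is the Novikov completion that is required when $\theta>2\pi/3$. We prove that the dimension of the resulting Floer homology is independent of $\theta$, by an argument in the spirit of Fukaya's in Lagrangian Floer theory \cite{Fuk}. Non-monotone singular instanton homology was developed in rank two by Echeverria \cite{Ech} and Imori \cite{Imo}.

\medskip
\noindent\textbf{Outline}\quad Section \ref{s2} states the two main technical results, Theorems \ref{lower} and \ref{weights}, and deduces the results above from them. Section \ref{s3} establishes two local relations. Section \ref{s4} makes the comparison with $KHI^3(K)$. Theorem \ref{lower} is proved in Section \ref{s5}, and Theorem \ref{weights} in Section \ref{s6}.

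\section{Background and general strategy}\label{s2}

\subsection{Singular instanton homology}

We use the $U(3)$ singular instanton homology of \cite[\S\S2--3]{KMknot}. Cobordisms with several ends, enlarged gauge groups and operators are treated as in \cite[\S5]{KMunknot} and \cite[\S3]{DX}.

Let $Y$ be a closed oriented $3$-manifold with an oriented link $L$ and a $1$-cycle $\gamma$. We usually denote the whole triple by $Y$. Each component $L_i$ has a \emph{weight} $c_i\in(0,1)$. Put $\zeta=e^{2\pi i/3}$. The critical points of the Chern--Simons functional are flat $SU(3)$ connections on $Y\setminus(L\cup\gamma)$ with holonomy $\zeta$ around $\gamma$ and holonomy
\[
e^{-2\pi ic_i/3}R_i,\qquad R_i\text{ conjugate to }\diag(e^{2\pi ic_i},1,1),
\]
around $L_i$. The triple is \emph{admissible} if they are all irreducible. Unless stated otherwise, all weights are $1/2$. This is the monotone case, and the $R_i$ are then reflections.

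Let $\ell$ be the distinguished eigenline along the singular set. A homotopy class $\fp$ of paths between critical points has an index, an energy $\kappa(\fp)$, and monopole numbers $\nu_i(\fp)\in\R$. Up to a sign convention, $\nu_i$ is the integral of the Chern form of $\ell\otimes\det^{-1/3}$ over $\R\times L_i$. For a loop the $\nu_i$ are integers, and
\begin{equation}\label{energy}
\ind(\fp)\equiv6\sum_i\nu_i(\fp)\pmod{12},\qquad
\kappa(\fp)=\frac{\ind(\fp)}{12}+\sum_i\Big(c_i-\frac12\Big)\nu_i(\fp).
\end{equation}
For any weights, a bubble lowers the index by at least $6$.

Label $L_i$ by $u_i\in\C^\times$, with a chosen logarithm, and count trajectories with the coefficient $u^\nu=\prod u_i^{\nu_i}$. This defines a relatively $\Z/6$-graded vector space $I(Y)=I(Y;u)$, which is functorial for labelled oriented cobordisms. After rescaling the generators, the differential is a matrix of Laurent polynomials in the $u_i$. Hence $\dim I(Y;u)$ is upper semicontinuous in $u$, and we may also take $u_i\in\Ls^\times$.

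We need three kinds of commuting operators.
\begin{itemize}
\item A point of $L_i$, called a \emph{dot}, gives an operator $x_i$ of degree $2$, from the class $c_1(\ell\otimes\det^{-1/3})$.
\item A point of $Y$ gives an operator $\beta$ of degree $4$, from $c_2$. This is $\beta_2$ in \cite{DIS}.
\item A closed surface $S$ gives an operator $\varepsilon(S)$, by adding $S$ to the $2$-cycle $[0,1]\times\gamma$. Its sign is normalized so that $\varepsilon(S)^3=1$.
\end{itemize}

\subsection{Rigid surfaces}

Call a connected surface $S\subset Y$, transverse to $L\cup\gamma$, \emph{rigid} if it carries exactly one flat connection with the prescribed holonomies, and this connection is irreducible with $H^1=0$. A connected triple containing a rigid surface is admissible. The triple $S^1\times S$ has three non-degenerate critical points. They differ by their central holonomy along $S^1$ and are permuted cyclically by $\varepsilon(S)$.

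We use two rigid surfaces: a torus $T$ disjoint from $L$ with $\gamma\cdot T=\pm1$, and a four-punctured sphere $\Sigma$ described below. In both cases $\varepsilon(S)$ has degree $\pm4$. Therefore
\[
I(Y|S):=\ker(\varepsilon(S)-1)\quad\text{satisfies}\quad \dim I(Y)=3\dim I(Y|S).
\]
The space $I(S^1\times S|S)$ is a line, spanned by the projection of the relative invariant of $D^2\times S$. So $\beta$, and the dots at points of $S\cap L$, act on $I(Y|S)$ by the scalars by which they act on this line. For $S=T$ we have $\beta^3=27$ \cite[\S5]{DIS}.

\begin{lemma}[Excision]\label{excision}
Suppose $Y_1$ and $Y_2$ contain copies of $S$ with the same labels, and $Y$ is obtained by cutting along both and regluing crosswise. Then $I(Y|S)\cong I(Y_1|S)\otimes I(Y_2|S)$. The isomorphism respects $\varepsilon(S')$ for surfaces $S'$ disjoint from the cuts.
\end{lemma}

\begin{proof}
The argument of \cite{KMsut} applies. Compose the excision cobordism with its reverse, in either order. Cutting along a copy of $S^1\times S$ and capping with two copies of $D^2\times S$ turns the composite into a product. Since $I(S^1\times S|S)$ is spanned by the cap, this changes the map by a non-zero scalar.
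\end{proof}

Let $\Sigma$ be a sphere that meets $L$ positively at $p_1,p_2$, negatively at $p_3,p_4$, and meets $\gamma$ once. Let $\mu\subset\Sigma$ be a circle separating $p_1,p_2$ from the other three points. For $\theta\in[2\pi/3,\pi)$ take the weights
\[
c_1=c_2=c_3=\tfrac12,\qquad c_4=c(\theta):=\frac{3(\pi-\theta)}{2\pi}.
\]
Note that $c(2\pi/3)=1/2$. We choose the sign of $\gamma\cdot\Sigma$ so that flat connections on $\Sigma$ are the solutions of
\begin{equation}\label{sphere}
R_1R_2=\omega R_4R_3,\qquad \omega=\zeta e^{\pi i/3}e^{-2\pi ic_4/3}=e^{i\theta}.
\end{equation}
The holonomy along $\mu$ is $\zeta^{-1}R_1R_2$.

\begin{lemma}\label{rigid}
For each $\theta\in[2\pi/3,\pi)$ the sphere $\Sigma$ is rigid, and $R_1R_2$ is conjugate to $A_\theta$.
\end{lemma}

\begin{proof}
The eigenvalues of $R_1R_2$ have the form $1,\lambda,\lambda^{-1}$. Since $R_4R_3$ fixes a line, $\omega$ is one of them. So we may assume $R_1R_2=A_\theta$. Let $\bT$ be the diagonal torus.

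Each of the pairs $(R_1,R_2)$ and $(R_4,R_3)$ is determined up to conjugacy by the squared cosine of the angle between its two distinguished lines. Taking traces shows that the products have the required eigenvalues exactly when these squared cosines are $\cos^2(\theta/2)$ and $\cos\theta/(2\cos\theta-1)$. Both numbers lie in $(0,1)$. So each pair exists, does not commute, and is unique up to conjugation by $\bT$. The centralizers of the two pairs are
\[
G=\{\diag(t^{-2},t,t)\}\qquad\text{and}\qquad G'=\{\diag(t,t^{-2},t)\}.
\]
These circles generate $\bT$ and meet in the center. Hence the solution is unique and irreducible. Finally $\dim H^1=4\cdot4-2\cdot8=0$.
\end{proof}

Write $Y_\Sigma=S^1\times\Sigma$, and let $M\subset\R^4$ be the lattice generated by $\Z^4$ and $\frac13(1,1,-1,-1)$.

\begin{lemma}\label{lattice}
Every path $\fp$ between critical points of $Y_\Sigma$ has $\nu(\fp)\in M$, and $\kappa(\fp)$ modulo $\Z$ is an additive function of $\nu(\fp)$. There is a path $\fp_0$ such that, for all $\theta$,
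\[
\nu(\fp_0)=\pm\tfrac13(1,1,-1,-1),\qquad\kappa(\fp_0)=\theta/2\pi.
\]
\end{lemma}

\begin{proof}
A path closes up to a singular bundle on $T^2\times\Sigma$, of some degree $j$ on $T^2$. Its $i^{\rm th}$ monopole number is $\pm(\deg\ell-j/3)$, with the sign determined by the orientation of the strand. So $\nu\in M$, and $\nu$ determines $j$ modulo $3$. Two paths with the same $\nu$ therefore differ by instantons, which have integral energy.

For $\fp_0$, take a split singular bundle $E_1\oplus E_2\oplus E_3$ on $\Sigma$ with $\ell=E_2$ at all four punctures. Pull it back, and tensor $E_1$ with a line bundle of degree one on $T^2$. Let $d_k$ and $d_k'$ be the integrals of the Chern form of $E_k\otimes\det^{-1/3}$ over $\Sigma$ and $T^2$. Then $d'=(\frac23,-\frac13,-\frac13)$, which gives the stated $\nu$. Also $\sum d_k=0$, so $\kappa=\pm\sum d_kd_k'=\pm d_1$. Every $R_i$ acts trivially on $E_1$, so Stokes' theorem and \eqref{sphere} give $e^{2\pi id_1}=\omega^{\pm1}$. After reversing the path if necessary and adding instantons, we have $\kappa=\theta/2\pi$.
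\end{proof}

For $\theta=2\pi/3$ the path $\fp_0$ has index $12\kappa=4$, which confirms the degree of $\varepsilon(\Sigma)$.

\subsection{The strategy}

Given a framed circle $\mu$ in a triple $Y$, let $Y(K)$ be the result of replacing a neighborhood of $\mu$ by the exterior of $K$. The meridian of $K$ is glued to the push-off of $\mu$, and the longitude of $K$ to the meridian of $\mu$.

For $T^3=S^1\times T$ and an essential circle $\mu\subset T$, the manifold $T^3(K)$ is the closure that defines $KHI^3(K)$. That group is the $3$-eigenspace of $\beta$, so it has the same dimension as $I(T^3(K)|T)$. Our only source of non-vanishing is the following result, established in the proof of the main theorem of \cite[\S5]{DIS}:
\begin{equation}\label{DISinput}
\dim I(T^3(K)|T)=\dim KHI^3(K)\geq2\qquad\text{if $K$ is non-trivial.}
\end{equation}

The triple $Y_\Sigma(K)$ is formed using $\mu\subset\Sigma$. It is $S^1\times S^2$ with four strands, of which the first two are tied in parallel in the knot $K$.

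\begin{theorem}\label{lower}
Let $K\subset S^3$ be non-trivial. There are $u_1,\dots,u_4\in\Ls^\times$ with $\ord u_i=0$ for $i\leq3$ and $\nu_4(\fp_0)\ord u_4=1$, such that
\[
\dim_{\Ls}I(Y_\Sigma(K);u)\geq6.
\]
\end{theorem}

\begin{theorem}\label{weights}
Let the weight $c$ of one component of a triple $Y$ vary in a compact interval $J\subset(0,1)$ with endpoint $1/2$, the other weights being $1/2$. Suppose $Y$ is admissible for all $c\in J$. Let $u_i\in\Ls^\times$, and suppose that every loop $\fp$ satisfies
\[
\kappa_c(\fp)=\frac{\ind(\fp)}{12}+\tau(c)\ord u^{\nu(\fp)},
\]
where $\tau$ is continuous, $\tau(1/2)=0$, and $\tau>0$ elsewhere. Then $I(Y;u)$ is defined over $\Ls$ for every $c\in J$, and its dimension is independent of $c$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For $\theta=\pi$, take the adjoint of the $SU(2)$ representation of \cite{KMsut}. For $\theta=2\pi/3$ the result is in \cite{DIS}. Let $\theta\in(2\pi/3,\pi)$, and suppose that every representation with $\phi(\mu)=A_\theta$ is abelian.

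Take $u$ from Theorem \ref{lower}, and let $c_4$ vary in $[c(\theta),1/2]$. The triple $Y_\Sigma(K)$ stays admissible by Lemma \ref{rigid}. By \eqref{energy}, both $\kappa_c-\ind/12$ and $\ord u^\nu$ are multiples of $\nu_4$. Evaluating them on the loop $3\fp_0$ verifies the hypothesis of Theorem \ref{weights}, with $\tau(c(\theta'))=\theta'/2\pi-1/3$. Hence the Floer homology at weight $c(\theta)$ has dimension at least $6$.

A critical point at this weight restricts to a representation of the knot group in which $\mu$ is conjugate to $\zeta^{-1}A_\theta$. Twisting by a central character and using our assumption shows that this representation is abelian. So the critical point is pulled back by the map $Y_\Sigma(K)\to Y_\Sigma$ which collapses the knot exterior to a solid torus. Thus there are exactly three critical points.

On the knot exterior, the adjoint local system is the sum of $\R^2$ and three complex lines with non-trivial holonomies $e^{i\theta},e^{i\theta},e^{2i\theta}$. By the hypothesis on $\Delta_K$ these lines are acyclic, as they are on the solid torus. By Mayer--Vietoris, the collapsing map is an isomorphism on twisted cohomology. So the three critical points are non-degenerate, and the Floer homology has dimension at most $3$. This is a contradiction.
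\end{proof}

\begin{proof}[Proof of Corollaries \ref{cover} and \ref{allN}]
If $n$ is even, take $\theta=\pi$. Otherwise take $\theta=\pi(p-1)/p$ for a prime $p$ dividing $n$. Theorem \ref{main} gives a non-abelian $\phi$ with $\phi(\mu)^n=1$. It descends to the orbifold group, which contains the group of the branched cover as a normal subgroup with quotient $\Z/n$. As the image is not cyclic, $\phi$ is non-trivial on this subgroup. For Corollary \ref{allN}, take $n=N$ and add one character for each remaining $N^{\rm th}$ root of unity.
\end{proof}

\begin{remark}
Suppose $\theta<\pi$ and $\phi$ is reducible. Its two-dimensional summand is a twist of an irreducible $SU(2)$ representation $\rho$ with meridional eigenvalues $e^{\pm i\theta/2}$ or $e^{\pm i\theta}$. In the first case $\mathrm{Sym}^2\rho$ sends $\mu$ to a conjugate of $A_\theta$, and it is irreducible because $\rho(\mu)$ is not traceless. So $\phi$ can be chosen irreducible unless $K$ has an irreducible $SU(2)$ representation with meridional trace $2\cos\theta$.
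\end{remark}

\section{Two local relations}\label{s3}

In Sections \ref{s3}--\ref{s5} all weights are $1/2$. Let $S$ be $T$ or $\Sigma$.

A crossing change gives an immersed cobordism with one double point. Blow up this point and take the proper transform. The exceptional sphere meets the singular surface twice. Add a multiple of it to the $2$-cycle so that it carries a flat connection; the two reflections of this connection are then equal. We call the result the \emph{crossing cobordism}.

A crossing cobordism followed by that of the reverse crossing change differs from a product only in a $4$-ball that meets the singular surface in two standard discs. Cap off the modified ball by the standard one. This gives a pair $(X_1,Z_1)$, in which $X_1=\overline{\CP}{}^2\#\overline{\CP}{}^2$ and $Z_1$ consists of two spheres of square $-2$. It is the suspension of the Hopf link, blown up at both poles.

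Let $(X,Z)$ be $(X_1,Z_1)$ or the standard pair $(S^4,S^2)$. Form the connected sum of $(X,Z)$ with $S^2\times S$, away from the singular sets. The metric on $S^2\times S$ is stretched along $S^1\times S$, so that there are no reducibles. Let $\langle m\rangle$ be the invariant of this closed pair with $m$ dots on $Z$. We sum over all energies and over the three bundles obtained by adding multiples of $S$ to the $2$-cycle. The latter sum corresponds to projecting onto $\ker(\varepsilon(S)-1)$.

\begin{lemma}\label{closed}
Up to a non-zero factor independent of $m$, for either pair and any placement of the dots,
\[
\langle0\rangle=\langle1\rangle=\langle3\rangle=0,\qquad\langle2\rangle=1,\qquad\langle4\rangle=-\beta.
\]
For $(S^4,S^2)$ with label $u$, we also have $\langle5\rangle=b+n_+u+n_-u^{-1}$. Here $b$ is independent of $u$ and vanishes if $S=T$. The numbers $n_\pm$ are independent of $S$ and of all labels, and $n_-=\pm n_+$.
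\end{lemma}

\begin{proof}
For both pairs $\pi_1(X\setminus Z)=\Z/2$. So there is one flat connection, with stabilizer $U(2)$. The double branched cover is simply connected and has the same Euler characteristic as $X$. Its anti-invariant cohomology therefore vanishes. As $b_1(X)=b^+(X)=0$, the flat connection is isolated and unobstructed.

By the dimension formula, solutions of energy $\kappa$ on $S^2\times S$ form a moduli space of dimension $12\kappa$. For $\kappa=0$ it is one regular point. Solutions on $(X,Z)$ have energy $\kappa'\in\frac12\Z$, and their framed moduli space has expected dimension $4+12\kappa'$. Stretch the neck of the connected sum. Counting in $\kappa'$ all energy that ends up on $X$ or on the neck, we have
\[
2m=12\kappa+4+12\kappa'.
\]

If $m\leq4$, then $\kappa'=0$ and nothing bubbles. For a long neck, the moduli space is then the $\CP^2$-bundle associated to the base point fibration over a compact moduli space of $S^2\times S$. Each dot is the tautological Chern root $x$, which satisfies $x^3+c_2x-c_3=0$. The fiber integrals of $1,x,\dots,x^4$ are $0,0,1,0,-c_2$. This proves the first claim.

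Now let $m=5$ and $Z=S^2$. Define $b$ to be the contribution of monopole number zero on $Z$. For $S=T$ such moduli spaces have dimension divisible by $4$, so $b=0$. A non-zero monopole number forces $\kappa'=1/2$, $\kappa=0$ and $\nu=\pm1$.

Represent each dot by a section that depends only on holonomies along loops based at that dot, using disjoint loops for different dots. A bubble then removes at most one of the five conditions. It leaves the flat connection, whose framed moduli space $\CP^2$ misses the other four divisors. The same holds in one-parameter families of sections. So the contribution of $\nu=\pm1$ is $n_\pm u^{\pm1}$, where $n_\pm$ is a well-defined count in a framed moduli space of $(S^4,S^2)$ alone.

Finally, the adjoint holonomy around $S^2$ has order two. So a rotation of $S^4$ that reverses $S^2$ exchanges these two framed moduli spaces and preserves $x$. Hence $n_-=\pm n_+$.
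\end{proof}

Put
\[
P(x)=x^3+\beta x-b,\qquad D(x,x')=\frac{P(x)-P(x')}{x-x'}=x^2+xx'+x'^2+\beta.
\]

\begin{prop}\label{relations}
Let $Y$ be a connected triple containing $S$. On $I(Y|S)$:
\begin{enumerate}
\item[(i)] $P(x_i)=n_+u_i+n_-u_i^{-1}$ for each component $L_i$;
\item[(ii)] a crossing cobordism between $L_i$ and $L_j$, followed by its reverse, induces a non-zero multiple of $D(x_i,x_j)$. The case $i=j$ is allowed.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k=1$ for (i) and $k=2$ for (ii). In $[0,1]\times Y$, join a neighborhood of $S$ by a tube to a ball meeting the singular surface in $k$ discs. The boundary of this region is $S^1\times S$ together with a split $k$-component unlink. By functoriality, it suffices to prove the relations for relative invariants in its group $I(\,\cdot\,|S)$.

The critical set is Morse--Bott and consists of three copies of $(\CP^2)^k$. So this group has dimension at most $3^k$. Consider the $3^k$ relative invariants of the standard filling with at most two dots on each disc. By Lemma \ref{closed}, their matrix of pairings with their mirror images is non-singular. Hence an element of the group is determined by these pairings.

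For (i), the pairings of $x^3+\beta x$ with $1,x,x^2$ are $0,0,\langle5\rangle$. These agree with the pairings of the constant $\langle5\rangle$.

For (ii), the modified ball pairs with $x^px'^q$ to give $\langle p+q\rangle$, up to a fixed non-zero factor. The element $D(x,x')$ gives
\[
\langle p+2\rangle\langle q\rangle+\langle p+1\rangle\langle q+1\rangle+\langle p\rangle\langle q+2\rangle+\beta\langle p\rangle\langle q\rangle.
\]
This equals $\langle p+q\rangle$ for $0\leq p,q\leq2$.
\end{proof}

A relation of type (i) with constant coefficients is due to Xie \cite{Xie}; see \cite{KMrel} for rank two. The curve it defines is the Seiberg--Witten curve, which arises in this way in the physics of surface defects \cite{GGS}.

\section{Comparison with $U(3)$ knot homology}\label{s4}

By Lemma \ref{lattice}, the scalars by which $x_1,\dots,x_4,\beta,b$ act on $I(Y_\Sigma|\Sigma)$ are Laurent polynomials in
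\[
\cR=\C[u^\nu:\nu\in M].
\]
We regard a choice of labels as a point $u$ of the torus $\operatorname{Spec}\cR$. Let $\sigma$ exchange $u_1,u_2$, and let $\sigma'$ exchange $u_3,u_4$. These involutions are induced by half twists of $\Sigma$. So they permute the $x_i\in\cR$ accordingly and fix $\beta$ and $b$.

Let $Y_\Sigma^i$ be $Y_\Sigma$ with $K$ tied as a local knot in the $i^{\rm th}$ strand. Define
\[
r(u)=\dim I(Y_\Sigma(K)|\Sigma),\qquad h_i(u)=\dim I(Y^i_\Sigma|\Sigma).
\]

\begin{lemma}\label{split}
If $D(x_1,x_2)\neq0$ at $u$, then $r(u)=h_1(u)h_2(u)$. If $D(x_i,x_i)\neq0$ at $u$, then $h_i(u)=1$.
\end{lemma}

\begin{proof}
If $D(x_i,x_j)\neq0$, then crossing changes between strands $i$ and $j$ induce isomorphisms, by Proposition \ref{relations}(ii) applied in both orders. In a diagram of the two parallel strands, change crossings between them until the first lies entirely above the second. The strands then separate, and each carries a local copy of $K$. Lemma \ref{excision} gives the first claim. For the second, unknot $K$ by crossing changes.
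\end{proof}

To compare $r$ with $KHI^3(K)$, we use a triple containing both rigid surfaces. Let $F$ be a torus with one hole, and let $f,f'\subset F$ be circles meeting once. Put
\[
Y_0=(S^1\times F)\cup(D^2\times\partial F),\qquad L=\{p_1,p_2\}\times\partial F,\qquad\gamma=\{pt\}\times f'.
\]
The two components of $L$ are oriented in parallel and labelled $u_1,u_2$. The triple contains $T=S^1\times f$. It also contains a copy of $\Sigma$, for a suitable orientation of $f'$: take the product of $S^1$ with an essential arc disjoint from $f$, and cap it with two discs. The surfaces $T$ and $\Sigma$ are homologous, and each contains a copy of the framed circle $\mu=S^1\times\{pt\}$. The first component of $L$ meets $\Sigma$ at $p_1,p_3$, and the second at $p_2,p_4$.

\begin{prop}\label{bridge}
There are labels with $u_2=-u_1$ for which $I(Y_0|T)=I(Y_0|\Sigma)$ is non-zero.
\end{prop}

\begin{proof}
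\emph{The critical set.} Let $m,A,B$ be the holonomies along $\mu,f,f'$. Then $AmA^{-1}=\zeta^{\pm1}m$, and $B$ commutes with $m$. After conjugation, $R_1R_2=\zeta m=A_{2\pi/3}$ and $(R_1,R_2)$ is a fixed pair, with centralizer the circle $G$ of Lemma \ref{rigid}. Then $B\in\bT$ and $A\in\bT w$, where $w$ is a cyclic permutation matrix. The remaining condition is that the holonomy $[A,B]=wBw^{-1}B^{-1}$ along $\partial F$ lies in $G$.

This condition says that a certain diagonal entry of $B$ is a cube root of unity. So $B$ lies on one of three circles, and each circle maps bijectively to $G$. The quotient of $\bT w$ by conjugation by $G$ is also a circle. Hence the critical set consists of three $2$-tori. They are permuted cyclically by $\varepsilon(T)$, which multiplies $B$ by $\zeta^{\pm1}$.

These tori are Morse--Bott. Indeed, on $S^1\times F$ we have $H^0=0$, and $H^1$ restricts isomorphically to the deformations of $[A,B]$ in $\bT$ with $m$ fixed. On the solid torus, $H^0$ is the Lie algebra of $G$. Its $H^1$ is spanned by the deformation of the longitudinal holonomy in $G$ and by a deformation that changes the eigenvalues of $m$. Mayer--Vietoris now gives $\dim H^1(Y_0)=2$.

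We pass to the quotient by $\varepsilon(T)$, where the critical set is a single torus $C$. The energy filtration gives a spectral sequence that converges to $I(Y_0|T)$. It starts from the homology of $C$ in a rank one local system, determined by $u^\nu$ and by orientations.

\emph{The local system.} Along the $B$-circle, the holonomy of $\ell$ on each component of $L$ winds once. So the monodromy is $\pm(u_1u_2)^{\pm1}$.

The other circle is represented by $A\mapsto g_tA$ with $B=1$, where $g_t$ is a loop in $\bT$. This family is obtained by cutting along $S^1\times f'$ and regluing by $g_t$. It is constant outside a collar of that torus, so $\nu=0$. By excision for determinant lines, its orientation sign can be computed in $S^1\times(F\cup D^2)$, which contains the same collar. There the family is gauge equivalent to a constant one. So the monodromy along this circle is $1$.

Whenever the first monodromy is also $1$, the spectral sequence starts from $H_*(C;\C)$. We can arrange this with $u_2=-u_1$.

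\emph{The differentials.} Close up a trajectory by a path in $C$. The resulting loop has $\nu\in\Z^2$, since $T$ is disjoint from $L$. Its index is $2k$ with $k\geq0$, and the trajectory raises the Morse index in $C$ by $2k-1$. As $\dim C=2$, the only possible higher differential $d_1(u_1,u_2)\in\operatorname{End}H_*(C;\C)$ comes from $k=1$. By \eqref{energy}, and because $\varepsilon(T)$ shifts the index by $\pm4$, we have $2k\equiv6(\nu_1+\nu_2)\pmod4$. So $\nu_1+\nu_2$ is odd, and
\[
d_1(-u_1,-u_2)=-d_1(u_1,u_2).
\]

A half twist of $D^2$ gives a diffeomorphism of $Y_0$ that exchanges the two components of $L$. It replaces $(R_1,R_2)$ by a pair with the same product, and hence by its conjugate under a fixed element of $\bT$. So it acts on $C$ by a translation, and on the first page of the spectral sequence by a scalar. Naturality gives
\[
d_1(u_2,u_1)=d_1(u_1,u_2).
\]
When $u_2=-u_1$, the two identities force $d_1=0$. Then $I(Y_0|T)$ has dimension $4$.
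\end{proof}

Let $u^0=(u_1,u_2,u_1,u_2)\in\operatorname{Spec}\cR$ be the point given by these labels.

\begin{cor}\label{compare}
At $u^0$ we have $x_1=x_3$ and $x_2=x_4$. Moreover $r(u^0)=\dim KHI^3(K)$.
\end{cor}

\begin{proof}
On the non-zero space $I(Y_0|\Sigma)$, the dots $x_1$ and $x_3$ lie on the same component, as do $x_2$ and $x_4$. This gives the first claim. The triple $Y_0(K)$ is obtained by excision along $T$ from $Y_0$ and $T^3(K)$. It is also obtained by excision along $\Sigma$ from $Y_0$ and $Y_\Sigma(K)$. Apply Lemma \ref{excision} to both descriptions, and cancel $\dim I(Y_0|T)$.
\end{proof}

\begin{cor}\label{nonzero}
The numbers $n_\pm$ are non-zero.
\end{cor}

\begin{proof}
Otherwise both vanish. Then $x_1,\dots,x_4$ are roots of the cubic $P$ over the domain $\cR$, so two of them agree. Applying $\sigma$ if necessary, we get $x_1=x_2$ or $x_3=x_4$. At $u^0$ all four therefore have the same value $x$. Proposition \ref{relations}(i) for $T\subset Y_0$ gives $x^3+\beta x=0$, where $\beta^3=27$. Hence $D(x,x)=3x^2+\beta\neq0$. Lemma \ref{split} now gives $r(u^0)=1$ for every knot, contradicting \eqref{DISinput}.
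\end{proof}

\section{The Floer homology of $S^1\times\Sigma$ and local knots}\label{s5}

Choose $t_0$ with $t_0^6=n_+n_-$. Divide $x_i,\beta,b$ by $t_0,t_0^2,t_0^3$, keeping the same names, and put $v_i=n_+u_i/t_0^3$. Proposition \ref{relations}(i) becomes
\begin{equation}\label{curve}
P(x_i)=v_i+v_i^{-1}\qquad(1\leq i\leq4).
\end{equation}
Together with the symmetries, this equation determines the operators.

\begin{prop}\label{formula}
There are units $y_1,\dots,y_4$ with $\cR=\C[y_1^{\pm1},\dots,y_4^{\pm1}]$ and the following properties. Let $e_k$ be their elementary symmetric functions, and put $a=-1/e_4$ and $z_i=ay_i$. Then
\[
x_i=y_i-\frac{e_1}3,\qquad\beta=e_2-\frac{e_1^2}3+a,\qquad
(z_1,z_2,z_3,z_4)=(v_1^{\delta},v_2^{\delta},v_3^{-\delta},v_4^{-\delta})
\]
for some $\delta=\pm1$. The involutions $\sigma,\sigma'$ permute the $y_i$ as they permute the indices, and $a$ is a constant multiple of $u^{\nu(\fp_0)}$.
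\end{prop}

\begin{proof}
By \eqref{curve} the $x_i$ are distinct, and $x_1-x_3$ divides
\[
v_1+v_1^{-1}-v_3-v_3^{-1}=v_1^{-1}(v_1-v_3)(v_1-v_3^{-1}).
\]
The two binomials are prime in $\cR$, since $(1,0,\pm1,0)$ is primitive in $M$. So for some unit $m$, the element $x_1-x_3$ is one of
\[
m,\qquad m(v_1-v_3^{\pm1}),\qquad m(v_1+v_1^{-1}-v_3-v_3^{-1}).
\]
In each case the terms have distinct bidegrees $(\nu_1+\nu_2,\nu_3+\nu_4)$, and $\sigma,\sigma'$ preserve bidegrees. Since $(1-\sigma)(1-\sigma')(x_1-x_3)=0$, each term is fixed by $\sigma$ or by $\sigma'$. Since $x_1\neq x_2$ and $x_3\neq x_4$, some term is moved by $\sigma$ and some term is moved by $\sigma'$. This excludes the first case.

Consider the third case. If $\sigma m\neq m$, then both $mv_3$ and $mv_3^{-1}$ are fixed by $\sigma'$, which is impossible. So $\sigma m=m$, and likewise $\sigma'm=m$. Then $x_i-mP(x_i)$ is independent of $i$. This gives a cubic with four distinct roots, a contradiction.

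Therefore $x_1-x_3=y_1-y_3$, where the term $y_1$ is fixed by $\sigma'$ and the term $y_3$ by $\sigma$. Moreover $y_1/y_3=z_1/z_3$ for some $z_1\in\{v_1^{\pm1}\}$ and $z_3\in\{v_3^{\pm1}\}$. The unit $a=z_1/y_1=z_3/y_3$ is fixed by both involutions. Define $y_2,z_2$ by applying $\sigma$, and $y_4,z_4$ by applying $\sigma'$. Then $x_i=y_i+x_0$ for a common $x_0\in\cR$, and \eqref{curve} says that $P(x_i)=ay_i+(ay_i)^{-1}$. Hence
\begin{equation}\label{quartic}
tP(t+x_0)-at^2-a^{-1}=\prod_{i=1}^4(t-y_i),
\end{equation}
because both sides are monic quartics with the same four roots. Comparing coefficients gives the formulas for $x_i$, $\beta$ and $a$.

It follows that $a^3=-z_1z_2z_3z_4$. The exponent of $a$ lies in $M$, so it is $\pm\frac13(1,1,-1,-1)$. This gives the form of the $z_i$, and shows that the $y_i^{\pm1}$ generate $\cR$.

Finally, each $y_i$ is a term of a difference of two dots. So its exponent is that of a path of index $2$, and hence of energy $1/6$. By Lemma \ref{lattice}, the exponent of $a=-1/e_4$ corresponds to energy $-2/3\equiv1/3\pmod\Z$. As $\kappa(\fp_0)=1/3$, this exponent is $\nu(\fp_0)$ and not its negative.
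\end{proof}

From now on we use $y$ as coordinates on $\operatorname{Spec}\cR$. The Laurent polynomial $D(x_i,x_i)=3x_i^2+\beta$ contains the term $a$, so it is non-zero. By Lemma \ref{split} and semicontinuity,
\begin{equation}\label{atleastone}
h_i(y)\geq1\qquad\text{for all }y.
\end{equation}

We show next that $h_1$ is constant on the fibers of
\[
\Pi=(z_1,x_1,\beta):\operatorname{Spec}\cR\to\C^\times\times\C^2.
\]
Let $\mathcal T$ be the $7$-dimensional torus of pairs $(y,y')$ with $z_1(y)=z_1(y')$. Let $V\subset\mathcal T$ be the subset on which $\Pi(y)=\Pi(y')$.

\begin{lemma}\label{irreducible}
The variety $V$ is irreducible of dimension $5$.
\end{lemma}

\begin{proof}
Fix $(z_1,x_1,\beta)$. This determines $P$, by \eqref{curve}. Any $y_1\neq0$ then determines $a=z_1/y_1$ and $x_0=x_1-y_1$, and so the left side of \eqref{quartic}. The points of the fiber over this $y_1$ are the orderings of the three remaining roots. So every fiber of $\Pi$ is a curve.

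Consider a general fiber. The substitution $(x,z)=(t+x_0,at)$ satisfies $z-z_1=a(x-x_1)$. It therefore identifies the curve of pairs $(y_1,t)$, with $t$ a remaining root, birationally with the irreducible curve $P(x)=z+z^{-1}$. So the monodromy on the three roots is transitive. As $y_1\to0$, two of the roots behave like $\pm\sqrt a$ and the third stays bounded. So the monodromy also contains a transposition, and is the full symmetric group. Hence the general fiber is irreducible.

Since $V$ is cut out by two equations, each component has dimension at least $5$. The fibers of $V\to\C^\times\times\C^2$ have dimension $2$, so each component dominates the base. The general fiber is a product of two irreducible curves. Hence there is one component, of dimension $5$.
\end{proof}

\begin{prop}\label{match}
If $\Pi(y)=\Pi(y')$, then $h_1(y)=h_1(y')$.
\end{prop}

\begin{proof}
Let $N$ be the connected sum of two copies of $Y_\Sigma$ along their first strands. It contains two rigid spheres $\Sigma$ and $\Sigma'$, and its labels are parametrized by $\mathcal T$. Let $n(y,y')$ be the dimension of the subspace of $I(N)$ fixed by both $\varepsilon(\Sigma)$ and $\varepsilon(\Sigma')$. Tie $K$ in the common strand. Applying excision along either sphere gives
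\[
h_1(y)\,n(y,y')=h_1(y')\,n(y,y').
\]
So it suffices to prove that $W=\{n\neq0\}\subset\mathcal T$ equals $V$.

First, $W\subset V$, because $x_1$ and $\beta$ can be computed from either sphere.

Second, $W$ contains the diagonal. Let $Y^\circ$ be $Y_\Sigma$ minus a ball about a point of the first strand. Reflection of $S^1$ identifies $-Y_\Sigma$ with $Y_\Sigma$. So the boundary of $[\frac13,\frac23]\times Y^\circ\subset[0,1]\times Y_\Sigma$ is $N$, with labels $(y,y)$. The identity of $I(Y_\Sigma|\Sigma)$ is computed by inserting the relative invariant of this region. All the copies of $\Sigma$ involved are homologous, so only the component fixed by $\varepsilon(\Sigma)$ and $\varepsilon(\Sigma')$ contributes. That component is therefore non-zero.

Third, every component of $W$ has codimension at most two. A flat connection on $N$ is obtained by gluing two non-degenerate irreducible ones along a twice-punctured sphere, where the stabilizer is $U(2)$. So the critical set is Morse--Bott and consists of nine copies of $U(2)/(\Z/3)\cong S^1\times S^3$. The two operators $\varepsilon$ permute these copies simply transitively. Working in the quotient with a perfect Morse function, we compute $n$ from a $\Z/2$-graded complex with two generators of each parity. Its differentials are two $2\times2$ matrices over the factorial ring $\C[\mathcal T]$.

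This complex is generically acyclic, since $W\subset V$. If one matrix has generic rank two, then $W$ is the zero set of its determinant. Otherwise both have generic rank one, and $W$ is the union of their zero sets. A $2\times2$ matrix of rank one over a factorial ring is a column times a row, so its zero set is a union of two sets each defined by two equations. This proves the third claim.

Thus $W$ is a non-empty closed subset of $V$ of dimension at least $5$. By Lemma \ref{irreducible}, $W=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We first locate $u^0$. Corollary \ref{compare} gives $y_3=y_1$ and $y_4=y_2$. From $u_2=-u_1$ we get $y_2=-y_1$, and from $u_3=u_1$ we get $z_1z_3=1$. Hence $u^0$ is the point
\[
y^0=t\,(1,-1,1,-1),\qquad t^6=1.
\]
There $z_1=-z_2=\pm1$, so $P(x_1)\neq P(x_2)$ and $D(x_1,x_2)\neq0$. By \eqref{DISinput}, Corollary \ref{compare} and Lemma \ref{split},
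\[
2\leq\dim KHI^3(K)=h_1(y^0)h_2(y^0)=h_1(y^0)h_1(-y^0).
\]
The last equality uses the symmetry $\sigma\sigma'$. After replacing $t$ by $-t$ if necessary, we have $h_1(y^0)\geq2$.

Consider the curve
\[
\Gamma=\{\,y_3=y_1,\quad y_2+y_4=y_1-3,\quad y_1y_2y_4=1\,\}.
\]
It contains $(1,-1,1,-1)$. On $\Gamma$ we have
\[
a=-1/y_1,\qquad e_1=3y_1-3,\qquad e_2=3y_1^2-6y_1+1/y_1,
\]
and so $\Pi=(-1,1,-3)$. Scaling $y$ by $t$ multiplies $z_1,x_1,\beta$ by $t^3,t,t^2$. So $\Pi$ is also constant on $t\Gamma$. By Proposition \ref{match} and \eqref{atleastone}, we have $h_1h_2\geq2$ on $t\Gamma$.

The curve $\Gamma$ has a branch at infinity on which
\[
y_1=y_3=s^{-1},\qquad y_2=s^{-1}-3+O(s^2),\qquad y_4=s^2+O(s^3).
\]
On this branch
\[
a=-s,\qquad z_1=z_3=-1,\qquad z_2=-1+3s+\cdots,\qquad z_4=-s^3+\cdots.
\]
Let $u_i\in\Ls$ be the expansions of the labels along the corresponding branch of $t\Gamma$. Then $u_1,u_2,u_3$ have order zero, and $\nu_4(\fp_0)\ord u_4=\ord a=1$.

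For small $s\neq0$ we have $z_1+z_1^{-1}\neq z_2+z_2^{-1}$, so $D(x_1,x_2)\neq0$. Lemma \ref{split} gives $\dim I(Y_\Sigma(K))=3h_1h_2\geq6$ at these points. The rank of the differential over $\Ls$ equals its rank for small $s\neq0$, which proves the theorem.
\end{proof}

\section{Changing a weight}\label{s6}

This section proves Theorem \ref{weights}. We use the Fredholm, compactness, transversality and gluing results of \cite[\S\S2--3]{KMknot}. These hold for arbitrary weights; monotonicity serves there to bound the energy in terms of the index. For $c$ in a compact interval we may use one orbifold metric and one family of Sobolev spaces, on which the equations depend smoothly on $c$. Uhlenbeck compactness holds for sequences in which the weights and perturbations converge. See \cite[\S2]{KMknot}, and \cite{KMemb}, where the weight is varied for closed pairs.

We do not construct a continuation map between different weights. Instead we compare the differentials to each finite order in $s$.

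\begin{proof}[Proof of Theorem \ref{weights}]
Fix $c_0\in J$, and a small holonomy perturbation $\pi$ whose critical points at $c_0$ are non-degenerate. They persist, and there are no others, for $c$ in a closed interval $U$ that is a neighborhood of $c_0$ in $J$. Let $\mathcal P$ be a small convex neighborhood of $\pi$ among the perturbations that agree with $\pi$ on a fixed neighborhood of these critical points. For each $c\in U$, the members of $\mathcal P$ have the same critical points, and a dense set of them have regular moduli spaces.

Rescale the generators using reference paths. Then every path $\fp$ from $\alpha$ to $\alpha'$ has a coefficient in $\Ls^\times$; let $o(\fp)$ be its order. By hypothesis, the drop of the perturbed Chern--Simons functional along $\fp$ is
\begin{equation}\label{drop}
E_c(\fp)=\frac{\ind(\fp)}{12}+\tau(c)\,o(\fp)+g_c(\alpha)-g_c(\alpha'),
\end{equation}
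where $g_c$ is continuous in $c$ and independent of the member of $\mathcal P$.

Say that a class $\fp$ of index $0$ or $1$ is \emph{realized at $c$} if, at weight $c$, it contains a trajectory for a member of $\mathcal P$ or a continuation solution for a segment in $\mathcal P$.

\emph{Step 1: finiteness.} By compactness, for any $E$ only finitely many classes are realized at some $c\in U$ with $E_c\leq E$. Since $\tau\geq0$, equation \eqref{drop} shows that for any $m$ only finitely many realized classes have $o(\fp)\leq m$. So differentials and continuation maps are matrices over $\Ls$. Also, $o(\fp)\geq-m_0$ for all realized classes, for some $m_0$.

At a fixed weight, the same finiteness applies to continuation maps and chain homotopies between any two small perturbations. Bubbles lower the index by at least $6$, so the usual arguments apply. Thus the Floer homology is defined for each $c$ and does not depend on the perturbation. It remains to show that its dimension is constant near $c_0$.

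\emph{Step 2: a bounded group containing the continuation maps.} After shrinking $U$ and $\mathcal P$, there is $\hbar>0$ such that every non-constant solution in a class realized at $c$ has $E_c\geq\hbar$. Otherwise a sequence of non-constant solutions, with data converging to $(c_0,\pi)$, would have energy tending to zero. Such solutions eventually stay in the neighborhood of one critical point, where the perturbation is $\pi$. They are then constant, a contradiction.

Let $c_*$ maximize $\tau$ on $U$, so that $\tau(c_*)>0$. For a class realized at $c$,
\[
E_{c_*}(\fp)-E_c(\fp)\geq-m_0\big(\tau(c_*)-\tau(c)\big)-2\max_\alpha|g_{c_*}(\alpha)-g_c(\alpha)|.
\]
Shrinking $U$ again leaves $m_0$ and $\hbar$ valid, and makes the right side at least $-\hbar/2$.

Let $\mathcal G$ be the set of matrices $1+H$ in which each non-zero entry of $H$ satisfies
\[
\tau(c_*)\ord H_{\alpha'\alpha}+g_{c_*}(\alpha)-g_{c_*}(\alpha')\geq\hbar/2.
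\]
It is closed under products, and under inverses by the geometric series. The entries of its elements have order at least $-m_1$, for a fixed $m_1$. Every continuation map between regular members of $\mathcal P$, at any $c\in U$, lies in $\mathcal G$.

\emph{Step 3: comparison to finite order.} Fix $m$, and let $(c,\pi')\in U\times\mathcal P$ be regular. The differential modulo $s^m$ involves only the finitely many realized classes with $o(\fp)<m$. Their unparametrized moduli spaces at $(c,\pi')$ are finite and regular. Solutions in these classes for data converging to $(c,\pi')$ can neither break nor bubble, because they have index one and the limit is regular. By the implicit function theorem, the differential modulo $s^m$ is therefore the same for all regular data near $(c,\pi')$.

Now let $d$ and $d'$ be the differentials for regular data at any two weights in $U$. Choose a regular perturbation at every weight in between. Finitely many of the neighborhoods just found cover the interval joining the two weights. At a weight in the overlap of two consecutive ones, choose a regular perturbation in each. The continuation map between these two perturbations conjugates one differential to the other, and it lies in $\mathcal G$.

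So we pass from $d$ to $d'$ by finitely many conjugations in $\mathcal G$ and errors of order at least $m$. Since $\mathcal G$ is a group, each error is conjugated in the end by a single element of $\mathcal G$. However many steps there are, we obtain $\Phi_m\in\mathcal G$ with
\[
d'\equiv\Phi_m\,d\,\Phi_m^{-1}\pmod{s^{m-2m_1}}.
\]
Letting $m\to\infty$ shows that $d'$ is an $s$-adic limit of conjugates of $d$. Hence $\operatorname{rank}d'\leq\operatorname{rank}d$. By symmetry the ranks are equal. The two complexes have the same generators, so their homologies have the same dimension.
\end{proof}

\end{document}
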